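\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\ox{\otimes}
\def\C{\mathcal C}
\def\M{\mathcal M}
\def\one{\mathbf 1}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Tr{\operatorname{Tr}}
\def\im{\operatorname{im}}
\def\ev{\mathsf{ev}}
\def\coev{\mathsf{coev}}
\def\Ver{\mathsf{Ver}}
\def\sVec{\mathsf{sVec}}
\def\Fr{\mathsf{Fr}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Weak Hopf monads and ordinary indicators]{Weak Hopf monads and ordinary Frobenius--Schur indicators in positive characteristic}
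\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a scalar, the {\em mass}, to a separable Frobenius fibre functor
that is compatible with a pivotal structure. Suppose that a semisimple pivotal
category in characteristic $p$ has such a functor of non-zero mass. We prove
that the rotation of $\Hom(\one,X^{\ox n})$ has only Jordan blocks of $p$-power
size. This yields Frobenius--Schur indicators of all degrees with values in
characteristic zero. For a fusion category over $\overline{\mathbb F}_p$, the
indicators of all sufficiently divisible degrees coincide, and they lift the
dimension function to a ring homomorphism with totally real cyclotomic values.
The global dimension may vanish, and no lifting of the category is assumed.
Applications to Hopf algebras and to symmetric categories are given.
\end{abstract}

\maketitle

\section*{Introduction}

{\em Frobenius--Schur indicators} are the main source of arithmetic information
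about semisimple Hopf algebras in characteristic zero. They were introduced in
this setting by Linchenko and Montgomery \cite{LM}. Kashina, Sommerh\"auser and
Zhu \cite{KSZ} described the $n$-th indicator of a module $X$ as the trace of
the rotation on the invariants of $X^{\ox n}$, and they deduced an analogue of
Cauchy's theorem. Ng and Schauenburg \cite{NS1}, \cite{NS2} extended the
definition to pivotal categories. They proved that, in a complex spherical
fusion category, the $n$-th indicator equals the dimension whenever $n$ is
sufficiently divisible.

In characteristic $p$, the trace of the rotation is only an element of the
ground field; indicators of this kind are studied in \cite{WLL}. When the global
dimension is non-zero, the category lifts to characteristic zero \cite{EG},
\cite{ENO} and the whole theory is recovered. This excludes examples as simple
as the algebra of functions on a group of order divisible by $p$, and no general
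lifting theorem is available for categories of global dimension zero. Brauer
traces do not fill the gap, because the rotation is usually not diagonalizable
when $p$ divides $n$. Guo, Li and Lu \cite{GLL} have recently proved an exact
formula for the Brauer trace of a cyclic shift attached to a finite dimensional
Hopf algebra, not necessarily semisimple. They assume that $p$ divides neither
the degree $n$ nor the dimension of the Hopf algebra.

Here we treat the semisimple case with both divisibilities allowed. The natural
setting is that of B\"ohm, Lack and Street \cite{BLS}. Following Szlach\'anyi
\cite{Sz}, they characterize {\em weak bimonads}, and among them {\em weak Hopf
monads}, by a {\em separable Frobenius} structure on the forgetful functor. Such
a functor need not be strong, but it does respect the pairing between
$\Hom(X^{\ox n},\one)$ and $\Hom(\one,X^{\ox n})$ up to a scalar. When this
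scalar is non-zero, the space of invariants turns out to be a direct summand of
a permutation module for the rotation. Such summands have characters in
characteristic zero.

In Section \ref{sec:mass} we define the scalar in question, the {\em mass}, and
state the main result, Theorem \ref{thm:main}. Its first part, on the Jordan
form of the rotation, is proved in Section \ref{sec:rotation}. The loop spaces
used there are those of Jones' graph planar algebras \cite{Jo}, \cite{JP}, and
the facts about permutation modules can be found in \cite{Br}.

In Section \ref{sec:dual} we use modules over the dual weak bialgebra, which
need not be semisimple, to lift the dimension function to the Witt vectors. In
Section \ref{sec:large} we identify this lift with the indicators of
sufficiently divisible degree. The idea of lifting matrices arbitrarily and
comparing traces modulo growing powers of $p$ is taken from \cite{GLL}. Their
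argument uses the regular character divided by the dimension. We replace it by
a trace that is defined whatever the dimension is.

In Section \ref{sec:examples} we prove a form of Cauchy's theorem at the prime
$p$ for involutory semisimple Hopf algebras, and we determine the semisimple
symmetric categories that have a fibre functor of non-zero mass.

These results fall short of the two main problems in the subject. They do not
decide whether every semisimple Hopf algebra is involutory (Kaplansky's fifth
conjecture), nor whether it lifts to characteristic zero. They give, without a
lifting, some of the invariants that a lifting would provide.

\subsection*{Notation and conventions.}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, with
ring of Witt vectors $W$. We write $[\lambda]\in W$ for the Teichm\"uller lift
of $\lambda\in k$. For a positive integer $n$, we write $n'$ for its largest
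divisor prime to $p$, and $\zeta_{n'}\in W$ for a primitive $n'$-th root of
unity.

The letter $\C$ denotes a semisimple $k$-linear pivotal category with finite
dimensional hom spaces and simple unit $\one$. It is a {\em fusion} category if
it has finitely many simple objects up to isomorphism. Coherence isomorphisms
are suppressed. The duality morphisms are
$$
\ev:X^*\ox X\to\one,\qquad \coev:\one\to X\ox X^*,
$$
$$
\ev':X\ox X^*\to\one,\qquad \coev':\one\to X^*\ox X,
$$
the last two being defined by the pivotal structure. The dimension of $X$ is
$d(X)=\ev'\circ\coev\in k$, and $K_0(\C)$ is the Grothendieck ring.

\section{Weighted fibre functors and their mass}\label{sec:mass}

For a non-empty finite set $I$, let $\M_I$ be the monoidal category of finite
dimensional bimodules over $k^I$. Its objects are the graded spaces
$V=\bigoplus_{i,j}V_{ij}$, with
$(V\ox V')_{il}=\bigoplus_j V_{ij}\ox V'_{jl}$. Its unit has a basis of vectors
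$e_i$ of degree $(i,i)$. The dual of $V$ is given by $(V^*)_{ji}=(V_{ij})^*$,
with the usual $\ev$ and $\coev$.

A family $w=(w_i)_{i\in I}$ of non-zero scalars defines a pivotal structure on
$\M_I$. On $V_{ij}$ it is $w_j/w_i$ times the usual map to the double dual. In
terms of dual bases $v_a$, $v^a$ of $V_{ij}$ and $(V_{ij})^*$, this means that
\begin{equation}\label{eq:coev}
\coev'(e_j)=\sum_{i,a}\frac{w_i}{w_j}\,v^a\ox v_a,\qquad
\ev'(v_a\ox v^b)=\frac{w_j}{w_i}\,\delta_{ab}\,e_i .
\end{equation}
We denote the resulting pivotal category by $\M_I^w$.

\begin{definition}
A {\em weighted fibre functor} on $\C$ is a $k$-linear strong monoidal functor
$F:\C\to\M_I^w$ which preserves the pivotal structure. Its {\em mass} is
$$
m=\sum_{i\in I}w_i^2\in k .
$$
\end{definition}

This is a version of Schaumann's module categories with a trace \cite{Sch}.
Since $k^I$ is a separable Frobenius monoid, the functor
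$UX=\bigoplus_{i,j}(FX)_{ij}$ from $\C$ to vector spaces is separable Frobenius.
If $\C$ is a fusion category, then $H=\End(U)$ is a semisimple weak Hopf algebra
with base $k^I$, and $\C$ is the Eilenberg--Moore category of the weak Hopf
monad $H\ox\bullet$ on finite dimensional vector spaces; see \cite{Sz} and
\cite[Sections 3 and 4]{BLS}.

\begin{example}\label{ex:mass}
(1) Let $H$ be a semisimple weak Hopf algebra with base $k^I$, with simple
trivial module and with $S^2=\mathrm{id}$. The forgetful functor from
$H$-modules to $\M_I$ is a weighted fibre functor with all weights equal to $1$.
Its mass is $|I|$. For an involutory semisimple Hopf algebra the mass is
therefore $1$, whether or not $p$ divides $\dim H$. The same holds for the
finite dimensional comodules over an involutory cosemisimple Hopf algebra of
arbitrary dimension.

(2) Let $H$ be a semisimple Hopf algebra in which $S^2$ is conjugation by a
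grouplike element $g$. The order $n$ of $g$ is prime to $p$; let $\zeta\in k$ be
a primitive $n$-th root of unity. Put $I=\mathbb Z/n$ and $w_i=\zeta^i$, and let
$(FX)_{ij}$ be the $\zeta^{j-i}$-eigenspace of $g$ in $X$. The mass is non-zero
exactly when $g^2=1$.

(3) A spherical fusion category with simple objects $X_i$ has the weighted fibre
functor $(FX)_{ij}=\Hom(X_i,X\ox X_j)$ with $w_i=d(X_i)$; cf.\ \cite{Sch}. Its
mass is the global dimension.

(4) Precomposition with a pivotal tensor functor does not change the mass. So
every $\C$ that maps in this way to a spherical fusion category of non-zero
global dimension has a weighted fibre functor of non-zero mass.
\end{example}

For objects $X,Y$ of $\C$, define
$\rho_{X,Y}:\Hom(\one,X\ox Y)\to\Hom(\one,Y\ox X)$ by
$$
\rho_{X,Y}(f)=(\ev\ox Y\ox X)\circ(X^*\ox f\ox X)\circ\coev' .
$$
The {\em rotation} of $\Hom(\one,X^{\ox n})$ is
$\rho_n=\rho_{X,X^{\ox(n-1)}}$. Its trace is the $k$-valued indicator of
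\cite{NS1}.

\begin{definition}
Let $s$ be an automorphism of finite order of a finite dimensional $k$-vector
space $M$, such that the size of each Jordan block of $s$ is a power of $p$. Its
{\em ordinary trace} is
$$
\Tr^0(s|M)=\sum[\lambda]\in W,
$$
where $\lambda$ runs over the eigenvalues of the Jordan blocks of size one,
counted with multiplicity.
\end{definition}

The ordinary trace reduces modulo $p$ to the trace. If $s$ is diagonalizable, it
is the Brauer trace. We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that $\C$ admits a weighted fibre functor of non-zero mass.
\begin{itemize}
\item[(1)] For every object $X$ and every $n\geq1$, the size of each Jordan
block of the rotation of $\Hom(\one,X^{\ox n})$ is a power of $p$. The
{\em ordinary indicators}
$$
\nu_n(X):=\Tr^0\big(\rho_n\,|\,\Hom(\one,X^{\ox n})\big)\in\mathbb Z[\zeta_{n'}]
$$
satisfy $\nu_n(X\oplus Y)=\nu_n(X)+\nu_n(Y)$.
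\item[(2)] Suppose also that $\C$ is a fusion category and that
$k=\overline{\mathbb F}_p$. Then there are a positive integer $N$ and a ring
homomorphism $\widetilde d:K_0(\C)\to\mathbb Z[\zeta_{N'}]$ such that
$$
\nu_n(X)=\widetilde d(X)\qquad\text{for all $X$ and all multiples $n$ of $N$.}
$$
The values of $\widetilde d$ are totally real, and $\widetilde d(X)$ reduces to
$d(X)$ modulo $pW$.
\end{itemize}
\end{theorem}

The numbers $\nu_n(X)$, and hence $\widetilde d$, depend only on the pivotal
category $\C$ and not on the fibre functor. In particular, the sum of
$\widetilde d(X)^2$ over the simple objects is a canonical totally positive
cyclotomic integer. It reduces to the global dimension, even when the latter is
zero.

The next three sections are devoted to the proof. We fix a weighted fibre
functor $F$ of mass $m\neq0$.

\section{The rotation}\label{sec:rotation}

We begin with the facts we need about permutation modules. Let $s$ be a
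permutation of a finite set $\Gamma$ with $s^n=1$. Then
$\mathbb Z/n=P\times Q$ acts on $\Gamma$, where $P$ is the Sylow $p$-subgroup.
The set $\Gamma^P$ consists of the fixed points of $s^{n'}$. For an endomorphism
$x$ of $k\Gamma$ commuting with $s$, let $x^P$ be the principal submatrix of $x$
indexed by $\Gamma^P$.

\begin{lemma}[cf.\ \cite{Br}]\label{lem:perm}
With this notation, the following assertions hold.
\begin{itemize}
\item[(i)] The map $x\mapsto x^P$ is an algebra homomorphism.
\item[(ii)] If $x$ is idempotent, then the Jordan blocks of $s$ on $\im x$ have
$p$-power size, and $\Tr^0(s|\im x)=\Tr^0(s|\im x^P)$.
\item[(iii)] If $\widetilde x$ is an idempotent endomorphism of $W\Gamma$ which
commutes with $s$ and reduces to $x$, then
$\Tr(s\widetilde x)=\Tr^0(s|\im x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be $k$ or $W$. The module $B\Gamma$ is a direct sum of modules
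$B[P/P']\ox\chi$, for subgroups $P'\leq P$ and characters $\chi$ of $Q$. These
have local endomorphism rings. By the Krull--Schmidt theorem, every direct
summand of $B\Gamma$ is again such a sum. Over $k$, the module
$k[P/P']\ox\chi$ is a single Jordan block of size $|P/P'|$. Over $W$, the trace
of $s$ on $W[P/P']\ox\chi$ is zero if $P'\neq P$, and it is the Teichm\"uller
lift of the eigenvalue if $P'=P$. This proves (iii) and the first claim in (ii).

The Brauer construction sends a module $M$ to the quotient of its $P$-invariants
by the transfers from proper subgroups of $P$. It is an additive functor. It
takes $k\Gamma$ to $k\Gamma^P$ and $x$ to $x^P$, which gives (i). It takes
$k[P/P']\ox\chi$ to $\chi$ if $P'=P$ and to zero otherwise, which completes the
proof of (ii).
\end{proof}

For an object $V$ of $\M_I$, let $L(V)=\bigoplus_iV_{ii}$ be its {\em loop
space}. The flips $V_{ij}\ox V'_{ji}\to V'_{ji}\ox V_{ij}$ add up to an
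isomorphism
$$
s:L(V\ox V')\to L(V'\ox V).
$$
For morphisms $f:\one\to X$ and $g:X\to\one$ in $\C$, write
$f_i=(Ff)(e_i)\in(FX)_{ii}$, and let $g_i$ be the linear form on $(FX)_{ii}$
given by $Fg$. Put
$$
\iota(f)=\sum_iw_if_i\in L(FX),\qquad
\kappa(g)=\sum_iw_ig_i\in L(FX)^* .
$$
Since $g_i(f_i)$ is the scalar $g\circ f$ for every $i$, we have
\begin{equation}\label{eq:pairing}
\kappa(g)\big(\iota(f)\big)=m\,(g\circ f).
\end{equation}
By semisimplicity, composition is a perfect pairing between $\Hom(X,\one)$ and
$\Hom(\one,X)$. Hence $\iota$ is injective, and $L(FX)$ is the direct sum of the
image of $\iota$ and the common kernel of the forms $\kappa(g)$. Let $\Lambda_X$
be the projection onto the first summand along the second. Both summands are
functorial in $X$, so $\Lambda$ is a natural transformation.

\begin{proposition}\label{prop:cyclic}
For all objects $X,Y$ of $\C$,
$$
\iota\circ\rho_{X,Y}=s\circ\iota\qquad\text{and}\qquad
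\Lambda_{Y\ox X}\circ s=s\circ\Lambda_{X\ox Y}.
$$
\end{proposition}

\begin{proof}
Since $F$ is pivotal, we may compute in $\M_I^w$. For $f:\one\to X\ox Y$, write
$f_i=\sum_jf_{ij}$ with $f_{ij}\in(FX)_{ij}\ox(FY)_{ji}$. By \eqref{eq:coev},
$$
(\rho_{X,Y}f)_j=\sum_i\frac{w_i}{w_j}\,s(f_{ij}).
$$
Multiplying by $w_j$ and summing over $j$ gives the first identity.

For $g:X\ox Y\to\one$, put
$$
g'=\ev\circ(X^*\ox g\ox X)\circ(\coev'\ox Y\ox X):Y\ox X\to\one.
$$
If $v\in(FX)_{ij}$ and $y\in(FY)_{ji}$, then \eqref{eq:coev} gives
$g'_j(y\ox v)=(w_i/w_j)\,g_i(v\ox y)$. That is, $\kappa(g')\circ s=\kappa(g)$.

The same statements hold with $X$ and $Y$ interchanged, and the two flips are
mutually inverse. Therefore $s$ carries the image and the kernel of
$\Lambda_{X\ox Y}$ onto those of $\Lambda_{Y\ox X}$.
\end{proof}

Choose a basis of each space $(FX)_{ij}$. We regard each basis vector $v_a$ as
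an edge $a:i\to j$ of a directed graph with vertex set $I$. Then
$L(F(X^{\ox n}))=k\Gamma_n$, where $\Gamma_n$ is the set of closed paths
$\mathbf a=(a_1,\dots,a_n)$ of length $n$. The flip of the first factor is the
permutation
$$
s(a_1,\dots,a_n)=(a_2,\dots,a_n,a_1).
$$
If $n=n'p^r$, then $\Gamma_n^P$ consists of the $p^r$-fold repetitions of closed
paths of length $n'$. We identify it with $\Gamma_{n'}$. This identification is
compatible with $s$.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
By Proposition \ref{prop:cyclic}, the idempotent $\Lambda_{X^{\ox n}}$ commutes
with $s$, and $\iota$ identifies $\rho_n$ with the restriction of $s$ to its
image. Lemma \ref{lem:perm} (ii) now gives the assertion on Jordan blocks,
together with the formula
\begin{equation}\label{eq:nu}
\nu_n(X)=\Tr^0\big(s\,|\,\im(\Lambda_{X^{\ox n}})^P\big).
\end{equation}
The order of $s$ on $k\Gamma_{n'}$ divides $n'$. So the right hand side is a
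Brauer trace, and it lies in $\mathbb Z[\zeta_{n'}]$.

For $X\oplus Y$, use the union of the chosen bases for $X$ and $Y$. By
naturality of $\Lambda$, the space on the right of \eqref{eq:nu} is graded by
the words of length $n'$ in the letters $X$ and $Y$, and $s$ rotates these
words. The two constant words contribute $\nu_n(X)$ and $\nu_n(Y)$. Any other
orbit of words gives a module induced from a proper subgroup of $\mathbb Z/n'$,
on which $s$ has Brauer trace zero.
\end{proof}

\begin{remark}
Suppose that $\C$, $F$ and $w$ are reductions of data of the same kind over $W$.
The mass is then a unit, so \eqref{eq:pairing} defines $\Lambda$ over $W$. By
Lemma \ref{lem:perm} (iii), the numbers $\nu_n(X)$ are the usual indicators of
the lifted category. This explains the terminology.
\end{remark}

\section{The dual weak bialgebra and the lifted dimension}\label{sec:dual}

In this section and the next, $\C$ is a fusion category. Let $A$ be the dual of
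the finite dimensional algebra $H=\End(U)$. It is spanned by the matrix
coefficients
$$
[\phi|v]:h\mapsto\phi(h_Xv),\qquad \phi\in(UX)^*,\ v\in UX .
$$
We recall its weak bialgebra structure. The product is
$[\phi|v][\phi'|v']=[\phi\ox\phi'|v\ox v']$. Here $v\ox v'$ is projected to the
direct summand $U(X\ox X')$ of $UX\ox UX'$, and $\phi\ox\phi'$ is restricted to
it. The elements $e_{ij}=[e^i|e_j]$ are orthogonal idempotents with sum $1$. The
coproduct is $\Delta[\phi|v]=\sum_b[\phi|v_b]\ox[v^b|v]$. It is multiplicative
because the composable pairs of edges form a basis of $U(X\ox X')$.

For edges $a:i\to i'$ and $b:j\to j'$ in the graph of $X$, put
$$
u_{ab}=[v^a|v_b]\in e_{ij}Ae_{i'j'},
$$
and for paths put $u_{\mathbf{ab}}=u_{a_1b_1}\cdots u_{a_nb_n}$. Extending each
$\Lambda_X$ by zero on the spaces $(FX)_{ij}$ with $i\neq j$, we regard
$\Lambda$ as an element of $H=A^*$. Then
\begin{equation}\label{eq:entries}
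\Lambda_{X^{\ox n}}(\mathbf a,\mathbf b)=\Lambda(u_{\mathbf{ab}})
\qquad(\mathbf a,\mathbf b\in\Gamma_n).
\end{equation}
In the sums below, $Y$ runs over representatives of the simple left
$A$-modules.

\begin{lemma}\label{lem:trace}
The linear form $\Lambda$ is a trace on $A$, and $\Lambda(e_{ij})=w_iw_j/m$.
There are scalars $\lambda_Y\in k$ such that
$$
\Lambda(z)=\sum_Y\lambda_Y\Tr(z|Y)
$$
whenever $z\in A$ is an idempotent, or a $p^r$-th power with $p^r\geq\dim A$.
\end{lemma}

\begin{proof}
The trace property is the second identity in Proposition \ref{prop:cyclic},
evaluated on homogeneous vectors and forms. The value on $e_{ij}$ follows from
$\Lambda_\one=m^{-1}\iota(\mathrm{id})\kappa(\mathrm{id})$.

Let $\lambda_Y=\Lambda(e_Y)$, where $e_Y$ is a primitive idempotent with
$e_YY\neq0$. Any idempotent $e$ is a sum of primitive ones, and exactly
$\dim eY$ of these are conjugate to $e_Y$. So the formula holds for idempotents.
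For $z\in A$, write $z=z_s+z_n$ in $k[z]$, with $z_s$ a linear combination of
orthogonal idempotents and $z_n$ nilpotent. If $p^r\geq\dim A$, then
$z^{p^r}=z_s^{p^r}$ is a linear combination of idempotents.
\end{proof}

We regard a finite dimensional $A$-module $Y$ as an object of $\M_I$ by putting
$Y_{ji}=e_{ij}Y$. For each $X$ there is a morphism
\begin{equation}\label{eq:c}
c^Y_X:FX\ox Y\to Y\ox FX,\qquad v_b\ox y\mapsto\sum_au_{ab}\,y\ox v_a
\end{equation}
in $\M_I$. Introduce the integer matrices
$$
N_X=\big(\dim(FX)_{ij}\big)_{i,j},\qquad D_Y=\big(\dim Y_{ij}\big)_{i,j}.
$$

\begin{lemma}\label{lem:c}
\begin{itemize}
\item[(i)] Each $c^Y_X$ is invertible. In particular, $N_XD_Y=D_YN_X$.
\item[(ii)] For $A$-modules $Y$ and $Z$, the object $Z\ox Y$ of $\M_I$ is an
$A$-module with $c_X^{Z\ox Y}=(Z\ox c^Y_X)\circ(c^Z_X\ox Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The morphism $c_X=c_X^Y$ is natural in $X$. The module axioms say that
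$c_\one$ is the identity and that
$c_{X\ox X'}=(c_X\ox FX')\circ(FX\ox c_{X'})$. Naturality with respect to $\ev$
and $\coev$ then shows that
$$
(FX\ox Y\ox\ev)\circ(FX\ox c_{X^*}\ox FX)\circ(\coev\ox Y\ox FX)
$$
is inverse to $c_X$.

(ii) Let $A$ act through $\Delta$ on $\Delta(1)(Y\ox_kZ)$. The claim follows
from $\Delta(e_{il})=\sum_je_{ij}\ox e_{jl}$ and
$\Delta(u_{ab})=\sum_tu_{at}\ox u_{tb}$.
\end{proof}

Let $x$ be a square matrix over $W$. The ring $W[x]$ is a finite product of
local rings. Write $E(x)\in W[x]$ for the idempotent of the factor in which $x$
is congruent to $1$ modulo the maximal ideal, and put $E(x)=0$ if there is no
such factor. Modulo $p$, this is the projection onto the generalized eigenspace
of eigenvalue $1$. Define
\begin{equation}\label{eq:dtilde}
D=\sum_Y[\lambda_Y]D_Y,\qquad \widetilde d(X)=\Tr\big(N_XE(D)\big)\in W .
\end{equation}

\begin{proposition}\label{prop:dim}
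The map $\widetilde d:K_0(\C)\to W$ is a ring homomorphism which lifts $d$. Its
values are totally real algebraic integers.
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem:trace} to the idempotents $e_{ij}$, we see that $D$
reduces modulo $p$ to the matrix $\Pi=(w_iw_j/m)_{i,j}$. This is a symmetric
idempotent of rank one. So $E=E(D)$ is an idempotent of rank one lifting $\Pi$.
By Lemma \ref{lem:c} (i) it commutes with each $N_X$, whence
$N_XE=\widetilde d(X)E$. Since $X\mapsto N_X$ is a ring homomorphism, so is
$\widetilde d$. Applying $F$ to $d(X)=\ev'\circ\coev$ gives $N_Xw=d(X)w$ over
$k$. Hence $\widetilde d$ lifts $d$.

The transpose of $N_X$ is $N_{X^*}$. Consequently the transpose $E^t$ satisfies
$N_XE^t=\widetilde d(X^*)E^t$, and
$$
\widetilde d(X)\,EE^t=N_XEE^t=EN_XE^t=\widetilde d(X^*)\,EE^t .
$$
As $EE^t$ reduces to $\Pi\neq0$, we get $\widetilde d(X)=\widetilde d(X^*)$.

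Each $\widetilde d(X)$ is an eigenvalue of an integer matrix, hence an algebraic
integer. Composing $\widetilde d$ with any complex embedding of its field of
values gives a character of the finite dimensional $C^*$-algebra
$K_0(\C)\ox\mathbb C$. Such a character takes complex conjugate values on $X$
and $X^*$. These values are therefore real.
\end{proof}

\section{Indicators of sufficiently divisible degree}\label{sec:large}

Fix an object $X$ and its graph. In order to compare $\nu_n(X)$ with
$\widetilde d(X)$, we shall lift the maps \eqref{eq:c} to $W$ with no regard to
the relations in $A$. We first record the identities that survive such a lift.

Let $B$ be $k$ or $W$, and let $V$ be the $I\times I$-graded free $B$-module on
the edges. By a {\em connection} over $B$ we mean an $I\times I$-graded free
module $Y$ with a finite homogeneous basis, together with an arbitrary graded
map $c:V\ox Y\to Y\ox V$. As in \eqref{eq:c}, it is given by matrices
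$u_{ab}:Y_{j'i'}\to Y_{ji}$, one for each pair of edges $a:i\to i'$ and
$b:j\to j'$.

The {\em composite} of connections $(Y,c)$ and $(Z,c')$ is the connection
$$
c\ast c'=(Z\ox c)\circ(c'\ox Y)
$$
on $Z\ox Y$. For $B=k$ and $l\in\mathbb Z$, let $c^{(l)}$ be the connection
obtained by raising all matrix entries of $c$ to the power $p^l$. This operation
respects composites.

To a connection $c$ we attach two kinds of operator. The first is the
endomorphism $\Omega^n_c$ of $B\Gamma_n$ with entries
$$
\Omega^n_c(\mathbf a,\mathbf b)=\Tr(u_{a_1b_1}\cdots u_{a_nb_n}).
$$
The second is
$$
T_c:=\big(L(V\ox Y)\xrightarrow{\ L(c)\ }L(Y\ox V)\xrightarrow{\ s\ }L(V\ox Y)\big).
$$
The latter acts on a free module of rank $\Tr(N_XD_Y)$.

\begin{lemma}\label{lem:Omega}
For connections $c$ and $c'$, the following assertions hold.
\begin{itemize}
\item[(i)] $\Omega^n_c$ commutes with $s$, and
$\Omega^n_c\,\Omega^n_{c'}=\Omega^n_{c\ast c'}$.
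\item[(ii)] $\Tr(s\,\Omega^n_c)=\Tr(T_c^{\,n})$.
\item[(iii)] If $B=k$ and $n=n'p^l$, then
$(\Omega^n_c)^P=\Omega^{n'}_{c^{(l)}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim is cyclicity of the trace. The matrices of $c\ast c'$ are
$\sum_tu'_{tb}\ox u_{at}$. The trace of their product along $\mathbf a$ and
$\mathbf b$ is therefore the sum of
$\Omega_c^n(\mathbf a,\mathbf t)\,\Omega^n_{c'}(\mathbf t,\mathbf b)$ over the
closed paths $\mathbf t$.

(ii) The operator $T_c$ is a block matrix indexed by the edges. Its
$(a,b)$-block is $u_{ab}$ if $b$ starts where $a$ ends, and zero otherwise. So
both sides are equal to
$$
\sum_{\mathbf a\in\Gamma_n}\Tr(u_{a_1a_2}u_{a_2a_3}\cdots u_{a_na_1}).
$$

(iii) For $\mathbf a,\mathbf b\in\Gamma_{n'}$, the entry on the left is
$\Tr\big((u_{\mathbf{ab}})^{p^l}\big)=\Tr(u_{\mathbf{ab}})^{p^l}$. This is also
the entry on the right.
\end{proof}

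\begin{lemma}\label{lem:ghost}
If a $t\times t$ matrix $M$ over $W$ is unipotent modulo $p$, then
$\Tr(M^{p^l})\equiv t\pmod{p^{l+1}}$ for all $l\geq0$.
\end{lemma}

\begin{proof}
Write $\det(1-zM)=\prod_{j\geq1}(1-y_jz^j)$ in $W[[z]]$. Each $y_j$ is a
universal integer polynomial in the coefficients of the left hand side. Taking
logarithmic derivatives gives
$$
\Tr(M^{p^l})=\sum_{j=0}^lp^j\,(y_{p^j})^{p^{l-j}}.
$$
Modulo $p^{l+1}$, the right hand side depends only on the $y_{p^j}$ modulo $p$.
So it depends only on $\det(1-zM)$ modulo $p$, and we may replace $M$ by the
identity matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Both $\nu_n$ and $\widetilde d$ are additive, and there are finitely many simple
objects. It is thus enough to find a suitable $N$ for one fixed object $X$.

For an $A$-module $Y$, abbreviate the connection $c^Y_X$ to $c_Y$. By Lemma
\ref{lem:c} (i), the operator $T_{c_Y}$ is invertible. Since
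$k=\overline{\mathbb F}_p$, its eigenvalues are roots of unity. Choose $N'$
prime to $p$ such that they are $N'$-th roots of unity for all simple $Y$. The
functor $Y\mapsto L(FX\ox Y)$ is exact and $T_{c_Y}$ is natural in $Y$, so the
same then holds for every finite dimensional $A$-module. In view of Lemma
\ref{lem:c} (ii), we obtain the following.
\begin{itemize}
\item[($\ast$)] If $c$ is a composite of connections $c_Y$ and $l\in\mathbb Z$,
then all eigenvalues of $T_{c^{(l)}}$ are $N'$-th roots of unity.
\end{itemize}
Choose $h$ with $p^h\geq\dim A$, and put $N=N'p^h$. Let $n=n'p^r$ be a multiple
of $N$.

Consider the idempotent $e=(\Lambda_{X^{\ox n}})^P$ on $k\Gamma_{n'}$. By
\eqref{eq:entries} its entries are
$\Lambda\big((u_{\mathbf{ab}})^{p^r}\big)$. Since $r\geq h$, Lemmas
\ref{lem:trace} and \ref{lem:Omega} (iii) give
\begin{equation}\label{eq:e}
e=\sum_Y\lambda_Y\,\Omega^{n'}_{c_Y^{(r)}} .
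\end{equation}
By \eqref{eq:nu}, we have $\nu_n(X)=\Tr^0(s|\im e)$.

Now let $l\geq0$ be arbitrary. For each simple $Y$, choose any connection
$\widetilde c_Y$ over $W$ that reduces to $c_Y^{(r-l)}$. On the closed paths of
length $n'p^l$, consider the operator
$$
x=\sum_Y[\lambda_Y]\,\Omega^{n'p^l}_{\widetilde c_Y}.
$$
It commutes with $s$. By Lemma \ref{lem:Omega} (iii) and \eqref{eq:e}, its
reduction $\bar x$ modulo $p$ satisfies $\bar x^P=e$. By Lemma \ref{lem:perm}
(i), the map $(-)^P$ takes the reduction of $E(x)$ to the projection onto the
generalized $1$-eigenspace of $e$, which is $e$ itself. Lemma \ref{lem:perm}
(ii) and (iii) therefore give
\begin{equation}\label{eq:first}
\Tr\big(s\,E(x)\big)=\Tr^0(s|\im e)=\nu_n(X).
\end{equation}

We compute the same trace modulo $p^{l+1}$ in a second way. Let
$Y_1,\dots,Y_t$ be simple modules and put
$c=\widetilde c_{Y_1}\ast\cdots\ast\widetilde c_{Y_t}$. By ($\ast$), the matrix
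$T_c^{\,n'}$ is unipotent modulo $p$. Its size is
$\Tr(N_XD_{Y_t}\cdots D_{Y_1})$. By Lemmas \ref{lem:Omega} and \ref{lem:ghost},
$$
\Tr\big(s\,\Omega^{n'p^l}_{\widetilde c_{Y_1}}\cdots
\Omega^{n'p^l}_{\widetilde c_{Y_t}}\big)
=\Tr\big(T_c^{\,n'p^l}\big)
\equiv\Tr(N_XD_{Y_t}\cdots D_{Y_1})\pmod{p^{l+1}} .
$$
Multiply by $[\lambda_{Y_1}]\cdots[\lambda_{Y_t}]$ and sum over all choices.
With $D$ as in \eqref{eq:dtilde}, this gives
$$
\Tr(s\,x^t)\equiv\Tr(N_XD^t)\pmod{p^{l+1}} .
$$
The congruence also holds for $t=0$, when both sides count the edges that are
loops. There is a single polynomial $q$ over $W$ with $q(x)=E(x)$ and
$q(D)=E(D)$, because $E(x\oplus D)=E(x)\oplus E(D)$. Hence, by \eqref{eq:first},
$$
\nu_n(X)=\Tr\big(s\,q(x)\big)\equiv\Tr\big(N_X\,q(D)\big)=\widetilde d(X)
\pmod{p^{l+1}} .
$$
Neither end of this congruence depends on $l$. So $\nu_n(X)=\widetilde d(X)$.

Taking $n=N$ shows that $\widetilde d(X)\in\mathbb Z[\zeta_{N'}]$. The remaining
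assertions are contained in Proposition \ref{prop:dim}.
\end{proof}

\begin{remark}
The assumption $k=\overline{\mathbb F}_p$ was used only to ensure that the
eigenvalues of the operators $T_{c_Y}$ are roots of unity. The divisibility of
$n$ by $p^h$ was needed for \eqref{eq:e}. In characteristic zero the whole
sequence $(\nu_n)_{n\geq1}$ is periodic \cite{NS2}. We do not know whether this
is true of the ordinary indicators.
\end{remark}

\section{Two examples: Hopf algebras and symmetric categories}
\label{sec:examples}

Let $H$ be an involutory semisimple Hopf algebra, with the fibre functor of
Example \ref{ex:mass} (1). Then $A=H^*$, and $\Lambda$ is the integral of $H$
with $\epsilon(\Lambda)=1$. Since $I$ has one element, $\widetilde d(X)$ is the
integer $\dim X$. If $H$ is the algebra of functions on a finite group, then
$\nu_n(H)$ is the number of solutions of $x^n=1$. The $k$-valued indicator gives
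this number only modulo $p$.

Part (2) of the next theorem is the missing case, at the characteristic, of the
indicator form of Cauchy's theorem in \cite{KSZ}. The counting step is McKay's
\cite{McK}. For $p=2$ it says that $\dim H$ is even if and only if $H$ has a
non-trivial self-dual simple module; compare \cite{KSZ2}. The operator $\Psi$ in
the proof is familiar from K\"ulshammer's work on symmetric algebras \cite{Ku}.

\begin{theorem}
Let $H$ be an involutory semisimple Hopf algebra over $k$.
\begin{itemize}
\item[(1)] For every $H$-module $X$, the indicators of $p$-power degree are
integers, and
$$
0\leq\nu_1(X)\leq\nu_p(X)\leq\nu_{p^2}(X)\leq\cdots\leq\dim X .
$$
\item[(2)] The prime $p$ divides $\dim H$ if and only if $\nu_p(X)>0$ for some
non-trivial simple module $X$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The traces on $A$ are the cocommutative elements of $H$. They form a
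subalgebra, and they commute with $s$ on each $X^{\ox n}$. For a trace $h$, put
$\Psi(h)(z)=h(z^p)^{1/p}$. This is again a trace, because
$(z+z')^p-z^p-z'^{\,p}$ and $(zz')^p-(z'z)^p$ are sums of commutators.

The matrix of $\Psi^r(h)$ on $X$ has entries
$h\big((u_{ab})^{p^r}\big)^{1/p^r}$. These are the $p^r$-th roots of the entries
of $(h_{X^{\ox p^r}})^P$. By Lemma \ref{lem:perm} (i), the map $\Psi$ is
therefore multiplicative. So $\Lambda_r=\Psi^r(\Lambda)$ is an idempotent, and
\eqref{eq:nu} becomes
$$
\nu_{p^r}(X)=\dim\Lambda_rX .
$$
We have $\epsilon(\Lambda_1)=\Lambda(1)^{1/p}=1$, so
$\Lambda\Lambda_1=\Lambda$. Applying $\Psi^r$ gives
$\Lambda_r\Lambda_{r+1}=\Lambda_r$, and the inequalities follow.

(2) The module $H^{\ox p}$ is free of rank $(\dim H)^{p-1}$, so this is the
dimension of its space of invariants. The Jordan blocks of $\rho_p$ have size
$1$ or $p$. Hence
$$
\nu_p(H)\equiv(\dim H)^{p-1}\pmod p .
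$$
By additivity, $\nu_p(H)=1+\sum\dim(X)\,\nu_p(X)$, where the sum is over the
non-trivial simple modules. If $p$ divides $\dim H$, then some term of the sum
must be non-zero.

Conversely, suppose that $p$ does not divide $\dim H$. The regular character of
an involutory Hopf algebra is an integral \cite{La}, so
$\Lambda(z)=\Tr(z|A)/\dim H$. Thus $\Lambda(z^p)=\Lambda(z)^p$ and
$\Lambda_1=\Lambda$. It follows that $\nu_p=\nu_1$, which vanishes on the
non-trivial simple modules.
\end{proof}

Finally, we determine what the hypothesis of Theorem \ref{thm:main} means for
symmetric categories. This shows in particular that it cannot be omitted. Recall
the Verlinde category $\Ver_p$, with simple objects $L_1=\one,\dots,L_{p-1}$.
Its subcategory spanned by $L_1$ and $L_{p-1}$ is $\sVec$, understood as the
category of vector spaces if $p=2$. We use the following results about a
semisimple symmetric tensor category $\C$.
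\begin{itemize}
\item[(a)] If the length of $X^{\ox n}$ grows at most exponentially for every
$X$, then there is a symmetric tensor functor $\C\to\Ver_p$
\cite[Theorem 1.1]{CEO}.
\item[(b)] There is an additive, Frobenius semilinear, symmetric monoidal
functor $\Fr:\C\to\C\boxtimes\Ver_p$ \cite[Section 3]{Os}. For a simple object
$Z$, the multiplicity of $Z\boxtimes L_i$ in $\Fr(X)$ is the number of Jordan
blocks of size $i$ of the cyclic permutation on $\Hom(Z,X^{\ox p})$. This
functor commutes with symmetric tensor functors between semisimple categories.
In $\Ver_p$ itself, $\Fr(L_i)$ is $\one\boxtimes L_i$ for odd $i$ and
$L_{p-1}\boxtimes L_{p-i}$ for even $i$.
\end{itemize}
By (b), for $p\geq5$ the rotation of $\Hom(\one,L_3^{\ox p})$ has a Jordan block
of size $3$. So Theorem \ref{thm:main} (1) fails for $\Ver_p$, although this
category has a weighted fibre functor by Example \ref{ex:mass} (3).

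\begin{theorem}
For a semisimple symmetric tensor category $\C$ over $k$, with any number of
simple objects, the following conditions are equivalent.
\begin{itemize}
\item[(1)] For some pivotal structure, $\C$ has a weighted fibre functor of
non-zero mass.
\item[(2)] There is a symmetric tensor functor $\C\to\sVec$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (2), and use the pivotal structures defined by the symmetries. If $p=2$,
the given functor has mass $1$. If $p$ is odd, compose it with the functor of
Example \ref{ex:mass} (2), where $g$ is the parity. The result has mass $2$.

Assume (1). The functor $U$ kills no non-zero object $X$, since $\one$ is a
summand of $X\ox X^*$. So the length of $X^{\ox n}$ is at most $(\dim UX)^n$. By
(a), there is a symmetric tensor functor $\Phi:\C\to\Ver_p$. If $p\leq3$, then
$\Ver_p=\sVec$ and we are done.

Let $p\geq5$, and suppose that $\Phi(X)\notin\sVec$ for some simple $X$. By (b),
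$\Fr(X)$ then has a simple summand $Z\boxtimes L_i$ with $2\leq i\leq p-2$. For
such $i$, the object $L_i\ox L_i^*$ contains $L_3$. Hence
$\Fr(X\ox X^*)\cong\Fr(X)\ox\Fr(X)^*$ contains $\one\boxtimes L_3$. In other
words, the cyclic permutation on $\Hom(\one,(X\ox X^*)^{\ox p})$ has a Jordan
block of size $3$.

This cyclic permutation is the rotation for the pivotal structure defined by the
symmetry. The pivotal structure in (1) differs from that one by a monoidal
automorphism of the identity functor. Such an automorphism acts by mutually
inverse scalars on $X$ and $X^*$, hence trivially on $X\ox X^*$. The two
rotations thus agree, and we have a contradiction with Theorem \ref{thm:main}
(1). So $\Phi$ takes its values in $\sVec$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} G. B\"ohm, S. Lack and R. Street, {\em Weak bimonads and weak Hopf
monads}, J. Algebra 328 (2011), 1--30.

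\bibitem{Br} M. Brou\'e, {\em On Scott modules and $p$-permutation modules: an
approach through the Brauer morphism}, Proc. Amer. Math. Soc. 93 (1985),
401--408.

\bibitem{CEO} K. Coulembier, P. Etingof and V. Ostrik, {\em On Frobenius exact
symmetric tensor categories}, Ann. of Math. 197 (2023), 1235--1279.

\bibitem{EG} P. Etingof and S. Gelaki, {\em On finite-dimensional semisimple and
cosemisimple Hopf algebras in positive characteristic}, Internat. Math. Res.
Notices 1998, 851--864.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, {\em On fusion categories},
Ann. of Math. 162 (2005), 581--642.

\bibitem{GLL} X. Guo, Y. Li and W. Lu, {\em A cyclic trace formula and the
classification of Hopf algebras of prime dimension}, arXiv:2612.40999.

\bibitem{Jo} V. F. R. Jones, {\em The planar algebra of a bipartite graph}, in:
Knots in Hellas '98, World Scientific, 2000, 94--117.

\bibitem{JP} V. F. R. Jones and D. Penneys, {\em The embedding theorem for
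finite depth subfactor planar algebras}, Quantum Topol. 2 (2011), 301--337.

\bibitem{KSZ2} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, {\em Self-dual modules
of semisimple Hopf algebras}, J. Algebra 257 (2002), 88--96.

\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, {\em On higher
Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006), no. 855.

\bibitem{Ku} B. K\"ulshammer, {\em Bemerkungen \"uber die Gruppenalgebra als
symmetrische Algebra}, J. Algebra 72 (1981), 1--7.

\bibitem{La} R. G. Larson, {\em Characters of Hopf algebras}, J. Algebra 17
(1971), 352--368.

\bibitem{LM} V. Linchenko and S. Montgomery, {\em A Frobenius--Schur theorem for
Hopf algebras}, Algebr. Represent. Theory 3 (2000), 347--355.

\bibitem{McK} J. H. McKay, {\em Another proof of Cauchy's group theorem}, Amer.
Math. Monthly 66 (1959), 119.

\bibitem{NS1} S.-H. Ng and P. Schauenburg, {\em Higher Frobenius--Schur
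indicators for pivotal categories}, Contemp. Math. 441 (2007), 63--90.

\bibitem{NS2} S.-H. Ng and P. Schauenburg, {\em Frobenius--Schur indicators and
exponents of spherical categories}, Adv. Math. 211 (2007), 34--71.

\bibitem{Os} V. Ostrik, {\em On symmetric fusion categories in positive
characteristic}, Selecta Math. (N.S.) 26 (2020), no. 36.

\bibitem{Sch} G. Schaumann, {\em Traces on module categories over fusion
categories}, J. Algebra 379 (2013), 382--425.

\bibitem{Sz} K. Szlach\'anyi, {\em Adjointable monoidal functors and quantum
groupoids}, in: Hopf algebras in noncommutative geometry and physics, Dekker,
2005, 291--307.

\bibitem{WLL} Z. Wang, G. Liu and L. Li, {\em Higher Frobenius--Schur indicators
for semisimple Hopf algebras in positive characteristic}, arXiv:2112.15264.

\end{thebibliography}

\end{document}
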